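\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\usepackage{braket}
\usepackage{hyperref}

\newcommand{\ii}{\mathrm i}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Heff}{H_{\mathrm{eff}}}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\Sub}{\mathcal S}
\newcommand{\Null}{\mathcal N}
\newcommand{\R}{\mathcal R}

\begin{document}

\title{Macroscopic Synchronization of Aharonov-Bohm Motifs via Interfering Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dissipation can synchronize networks of flux-threaded spin clusters known as Aharonov--Bohm motifs. We prove that the existing scheme, with lossy outer spins, yields an amplitude of at most $1/M$ for $M$ motifs, and we remove this limitation. With a density-dependent link and a pump inside each motif, every initial state synchronizes on every connected network. For weak links of strength $g$ and bounded degree, the final complex amplitude equals the mean amplitude of the uncoupled motifs up to an error of order $g$, independently of $M$. Each motif stays entangled, and the oscillation tolerates weak disorder for long times. The three-spin terms in the link cannot be replaced by two-spin terms. For a smaller motif on trees, however, two-spin couplings and single-spin loss alone give a size-independent amplitude.
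\end{abstract}

\maketitle

\textit{Introduction.}---A magnetic flux can confine a particle to a few lattice sites by cancelling all paths that lead away from them, an effect known as Aharonov--Bohm (AB) caging~\cite{Vidal}. Dissipation can also select a few modes of a many-body system, and it produces stable quantum synchronization when the surviving modes look alike at different sites~\cite{Buca19,Buca22,Schmolke,Review}. W\"achtler and Platero combined the two effects~\cite{WP}. They showed that local dissipation synchronizes the spins of a rotationally symmetric AB motif. They also found numerically that three coupled motifs sharing one magnon lock to each other under collective dephasing, and proposed that this extends to arbitrary networks.

For a large network, the size of the surviving signal becomes decisive. One magnon spread over $M$ motifs gives a local signal of order $1/M$. A similar limit applies to XX chains with local loss. There, generic stable edge synchronization requires exactly one dark mode~\cite{Cakmak,Sumer}, so the squared amplitudes of all spins sum to at most one. Oscillations of an extensive number of sites with finite amplitude are known in other settings. The dephased Hubbard model owes them to an exact strong dynamical symmetry of its fermions~\cite{Buca19,Tindall}. Quantum consensus~\cite{Mazzarella,Shi} and dissipative condensation~\cite{Diehl,Caspar} use dissipation that acts jointly on neighboring oscillators. Jump operators of this kind also embed scar towers into decoherence-free subspaces~\cite{Wang}.

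In this Letter, we show that AB motifs of any order can synchronize with an amplitude that does not decrease with the size of the network. As in Ref.~\cite{WP}, the links are purely coherent and each jump operator acts inside one motif. No strong dynamical symmetry is assumed. We first solve the long-time dynamics of the original lossy network at all fillings and establish its $1/M$ ceiling. We then introduce a link whose two tunneling paths cancel for motifs in the same cage state. Our main tool is a general theorem: under such links the total coherence is approximately conserved, with an error per motif that is uniform in both time and system size. The same theorem covers disorder and yields a spin network that needs only two-spin couplings and single-spin loss.

\textit{Dissipative Aharonov--Bohm Motifs.}---A motif of order $n\geq2$ has a central spin $c$, inner spins $i=1,\dots,n$, and outer spins $(i,i+1)$, where $n+1\equiv1$. At flux $\pi$ per plaquette, the Hamiltonian of Ref.~\cite{WP} is gauge equivalent to
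\begin{equation}
\begin{aligned}
H_n={}&h\sum_\alpha\sigma^z_\alpha+g_{\rm inn}\sum_i(\sigma_c^+\sigma_i^-+\mathrm{h.c.})\\
&+g_{\rm out}\sum_i\big[\sigma^+_{i,i+1}(\sigma_i^--\sigma_{i+1}^-)+\mathrm{h.c.}\big],
\end{aligned}
\label{eq:H}
\end{equation}
with $h,g_{\rm inn},g_{\rm out}>0$. Let $m_\alpha=\sigma_\alpha^+\sigma_\alpha^-$, and let $N=\sum_\alpha m_\alpha$ count the magnons of the motif. Outer loss, outer dephasing and collective dephasing are described by the jump operators
\begin{equation}
\sqrt{\gamma^-}\,\sigma^-_{i,i+1},\qquad \sqrt{\gamma^z}\,m_{i,i+1},\qquad \sqrt\kappa\,(N-1).
\label{eq:jumps}
\end{equation}
These give the dissipators of Ref.~\cite{WP} up to a rescaling of the rates. We take $\gamma^->0$ and $\gamma^z,\kappa\geq0$.

Let $\ket0$ be the state without magnons and $W^\pm=n^{-1/2}\sum_i\sigma_i^\pm$. We write $\ket c=\sigma_c^+\ket0$, $\ket W=W^+\ket0$ and $\ket{cW}=\sigma_c^+\ket W$. The \emph{cage} $\K$ is spanned by the eigenstates~\cite{WP}
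\begin{equation}
\ket{\psi_\pm}=(\ket W\pm\ket c)/\sqrt2,
\end{equation}
whose energies differ by $\Omega=2\sqrt n\,g_{\rm inn}$. A motif in its cage has
\begin{equation}
\begin{aligned}
\langle\sigma^z_c(t)\rangle&=-\Real(ae^{\ii\Omega t}),\\
\langle\sigma^z_i(t)\rangle&=-1+\frac{1+\Real(ae^{\ii\Omega t})}{n},
\end{aligned}
\label{eq:mag}
\end{equation}
where $ae^{\ii\Omega t}=2\braket{\psi_-|\varrho(t)|\psi_+}$ and $|a|\leq1$.

We place $M\geq2$ motifs, labeled by $\nu$, on the vertices of a connected simple graph. In Ref.~\cite{WP}, all corresponding spins of adjacent motifs are joined by equal flip-flop couplings, and $\kappa>0$. We prove in the Supplementary Material (SM) that this network indeed synchronizes on every connected graph. However, at most two magnons survive in the entire network, and two survivors form a singlet that does not oscillate. The amplitude of $\langle\sigma^z_{c\nu}\rangle$ is therefore at most $1/M$ for every initial state.

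\textit{Macroscopically Synchronized Motifs.}---To obtain a finite amplitude, we keep one magnon in each cage. The target is the subspace $\Sym^M\K$ of permutation-symmetric states of the $M$ cages. One- and two-spin terms cannot single out this subspace, even for $M=2$ (Appendix~B). We therefore use, on each edge $e=(\nu,\nu')$, the link
\begin{equation}
\begin{aligned}
V_e={}&\sigma^+_{c\nu}\sigma^-_{c\nu'}-(m_{c\nu}+m_{c\nu'})\sum_i\sigma^+_{i\nu}\sigma^-_{i\nu'}\\
&+\mathrm{h.c.}
\end{aligned}
\label{eq:link}
\end{equation}
A central magnon thus switches on the tunneling of inner magnons, with a relative phase $\pi$. Density-dependent tunneling phases of related form have been realized in optical lattices and Rydberg arrays~\cite{Goerg,Lienhard}. The link annihilates $\ket{c,c}$ and $\ket{W,W}$, while
\begin{equation}
V_e\ket{c,W}=-V_e\ket{W,c}=\ket{0,cW}-\ket{cW,0}.
\label{eq:action}
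\end{equation}
Hence all three symmetric states of two cages are protected. The singlet is converted into an empty motif and a doubly occupied one, which decays through its outer spins. Empty motifs are refilled by the additional jump operator
\begin{equation}
L_p=\sqrt{\gamma_p/2}\;(W^+-\sigma_c^+)(1-N),\qquad\gamma_p>0.
\label{eq:pump}
\end{equation}
It consists of one- and two-spin terms, annihilates the cage, and maps $\ket0$ to $\sqrt{\gamma_p}\ket{\psi_-}$. Since $\ket{\psi_-}$ is stationary, the pump supplies no phase reference.

The network Hamiltonian is
\begin{equation}
H=\sum_\nu H_\nu+g\sum_ew_eV_e,\qquad 0<w\leq|w_e|\leq1,
\label{eq:network}
\end{equation}
where $H_\nu$ is a copy of Eq.~\eqref{eq:H}, $g>0$, and the real weights $w_e$ are otherwise arbitrary. Every motif is subject to the jumps \eqref{eq:jumps} and \eqref{eq:pump}. For a given initial state, let $a_\nu$ be the complex amplitude that motif $\nu$ would reach at $g=0$, and let $\bar a=M^{-1}\sum_\nu a_\nu$. Our main result holds for every initial density matrix, at any filling:

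(i) For $\kappa>0$ and every $g>0$, the state converges to a unitary orbit in $\Sym^M\K$. All motifs then follow Eq.~\eqref{eq:mag} with one common value of $a$.

(ii) There are constants $g_0>0$ and $C$, which depend only on the parameters of one motif, on $w$, and on the maximal degree $z$ of the graph, with the following property. For $g\leq g_0$ the convergence in (i) holds also at $\kappa=0$, and
\begin{equation}
|a-\bar a|\leq Cg.
\label{eq:main}
\end{equation}

As an example, flip the central spin in any fraction $f$ of the motifs and leave all other spins down. Then $a_\nu=-1$ for the flipped motifs and $a_\nu=0$ for the others. At long times every motif shows
\begin{equation}
\langle\sigma^z_{c\nu}(t)\rangle=f\cos\Omega t+O(g),
\end{equation}
compared with an amplitude of at most $1/M$ in the original network. For $f<1$ this initial state is orthogonal to $\Sym^M\K$, so the whole signal is carried into the protected subspace by the dissipative evolution. Similarly, if the motifs start in their cages with $a_\nu=e^{\ii\theta_\nu}$, the final amplitude is the Kuramoto order parameter of the phases $\theta_\nu$, up to $O(g)$.

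The physical reason is that a singlet carries no oscillating signal. Its slow removal changes the total coherence only by $O(g)$. On average, each removal also lowers the number of motifs in $\ket{\psi_+}$ by a fixed amount. Only $O(M)$ removals can therefore take place during the entire evolution, and the errors cannot accumulate without bound. Appendix~A states the corresponding theorem, which we prove in the SM.

\textit{Entanglement.}---Every motif ends with exactly one magnon, so the concurrence~\cite{Wootters} of two of its spins is $2|\langle\sigma_\alpha^+\sigma_\beta^-\rangle|$. The single-motif calculation of Ref.~\cite{WP} then applies to all $M$ motifs at once and gives
\begin{align}
\mathcal C(\varrho_{ci})&=\frac1{\sqrt n}\sqrt{\zeta^2+[\Imag(ae^{\ii\Omega t})]^2},\\
\mathcal C(\varrho_{ij})&=\frac1n\big[1+\Real(ae^{\ii\Omega t})\big],
\end{align}
where $\zeta$ is the final population difference of $\ket{\psi_+}$ and $\ket{\psi_-}$. The time average of $\mathcal C(\varrho_{ij})$ equals $1/n$ for every initial state and every $M$. In the original network, a motif occupies $\ket W$ with probability at most $1/M$, which limits this concurrence to $2/(nM)$.

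\textit{Disorder.}---We now add $\varepsilon\sum_\nu U_\nu$ to $H$, where $0\leq\varepsilon\leq1$ and $U_\nu$ is any Hermitian operator on motif $\nu$ with $\|U_\nu\|\leq1$. This includes errors in the fields, couplings and fluxes of the motifs. Define
\begin{equation}
\begin{aligned}
\delta_\nu&=\braket{\psi_+|U_\nu|\psi_+}-\braket{\psi_-|U_\nu|\psi_-},\\
\Omega'&=\Omega+\frac\varepsilon M\sum_\nu\delta_\nu,
\end{aligned}
\label{eq:shift}
\end{equation}
and let $\lambda$ be the smallest nonzero eigenvalue of the unweighted graph Laplacian. For $g\leq g_0$, every initial state and every $T>0$, we prove that
\begin{multline}
\frac1{MT}\int_0^T\!\sum_\nu\big|\langle\sigma^z_{c\nu}(t)\rangle+\Real(\bar ae^{\ii\Omega't})\big|^2dt\\
\leq C\left[g^2+\frac{T^{-1}+\varepsilon^2T}{g^2\lambda}\right].
\label{eq:disorder}
\end{multline}
Here $\bar a$ is that of the clean system. The motifs thus lock to their mean frequency throughout the window $1/(g^2\lambda)\ll T\ll g^2\lambda/\varepsilon^2$. A lifetime of order $\varepsilon^{-2}$ was obtained in Refs.~\cite{Tindall,WP} by perturbing Liouvillian eigenvalues at fixed size. Equation~\eqref{eq:disorder} controls the signal itself and depends on the size only through $\lambda$. On expander graphs, where $\lambda$ is bounded below, the window is independent of $M$.

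\textit{Two-Spin Realizations.}---Smaller motifs evade the obstruction of Appendix~B. Consider first $n=1$, a central and an inner spin without outer spins. The density factor in Eq.~\eqref{eq:link} can then be replaced by one, which leaves ordinary flip-flop couplings enclosing a flux $\pi$. On a ladder, this Hamiltonian is known to have exact scars~\cite{Dong,Ding}. With the jumps
\begin{equation}
\sqrt{\gamma_p}\ket{\psi_-}\!\bra0,\quad\sqrt{\gamma^-}\ket{\psi_-}\!\bra{cW},\quad\sqrt\kappa(N-1),
\label{eq:dimer}
\end{equation}
statements (i), (ii) and Eq.~\eqref{eq:disorder} hold on every connected graph.

Collective dissipation can also be avoided completely. Take two inner spins and one outer spin $o$, with
\begin{equation}
H_\nu=h\sum_\alpha\sigma^z_\alpha+g_{\rm out}\big[\sigma_o^+(\sigma_1^--\sigma_2^-)+\mathrm{h.c.}\big]
\label{eq:trimer}
\end{equation}
and the single jump operator $\sqrt{\gamma^-}\sigma_o^-$. The cage is now spanned by $\ket{\psi_+}=\ket W$ and $\ket{\psi_-}=\ket0$, and $\Omega=2h$. We arrange the motifs on a rooted tree and join each parent $\nu$ to its child $\nu'$ by Heisenberg couplings of both signs,
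\begin{equation}
V_e=\tfrac14(\bm\sigma_{1\nu}+\bm\sigma_{2\nu})\cdot(\bm\sigma_{1\nu'}-\bm\sigma_{2\nu'}).
\label{eq:heis}
\end{equation}
For every $g>0$ and every initial state, all $2M$ inner spins approach the common signal
\begin{equation}
\langle\sigma^x_{i\nu}(t)\rangle=\Real(ae^{\ii\Omega t})/\sqrt2,
\end{equation}
and Eq.~\eqref{eq:main} holds for weak links. The squared amplitudes sum to $M|a|^2$, whereas the same kind of loss allows at most one in the generically synchronized chains of Refs.~\cite{Cakmak,Sumer}.

\textit{Discussion and Conclusions.}---Extending the interference from the plaquettes of a motif to the links between motifs raises the synchronized signal from order $1/M$ to order one. An arbitrarily large network retains the mean coherence of its constituents, and each motif keeps the entanglement of an isolated cage. The theorem behind this result requires neither equal links nor equal motifs, provided the cages share one frequency.

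The gain has a cost. For $n\geq2$ we use three-spin links and an additional pump, and the version with single-spin loss is established here only on trees. The constants $g_0$ and $C$ have not been optimized or evaluated. The mechanism also averages coherence without amplifying it, so uniformly random initial phases give no guaranteed signal. It remains open whether interfering links can be combined with amplification to give a lifetime that diverges with $M$ at fixed disorder.

\begin{thebibliography}{99}
\bibitem{Vidal} J. Vidal, R. Mosseri, and B. Dou\c{c}ot, Phys. Rev. Lett. \textbf{81}, 5888 (1998).
\bibitem{Buca19} B. Bu\v{c}a, J. Tindall, and D. Jaksch, Nat. Commun. \textbf{10}, 1730 (2019).
\bibitem{Buca22} B. Bu\v{c}a, C. Booker, and D. Jaksch, SciPost Phys. \textbf{12}, 097 (2022).
\bibitem{Schmolke} F. Schmolke and E. Lutz, Phys. Rev. Lett. \textbf{129}, 250601 (2022).
\bibitem{Review} P. Solanki \emph{et al.}, Quantum synchronization, arXiv:2607.19328.
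\bibitem{WP} C. W. W\"achtler and G. Platero, Synchronized Aharonov-Bohm motifs via engineered dissipation, arXiv:2511.19219.
\bibitem{Cakmak} B. \c{C}akmak, K. S\"umer, S. Campbell, and G. Karpat, Phys. Rev. A \textbf{114}, L030202 (2026), arXiv:2604.18707.
\bibitem{Sumer} K. S\"umer, E. Y. Ald{\i}rmaz, S. Campbell, B. \c{C}akmak, and G. Karpat, Quantum synchronization in XX chains under relaxation, arXiv:2611.14657.
\bibitem{Tindall} J. Tindall, C. S\'anchez Mu\~noz, B. Bu\v{c}a, and D. Jaksch, New J. Phys. \textbf{22}, 013026 (2020).
\bibitem{Mazzarella} L. Mazzarella, A. Sarlette, and F. Ticozzi, Consensus for quantum networks: From symmetry to gossip iterations, arXiv:1303.4077.
\bibitem{Shi} G. Shi, D. Dong, I. R. Petersen, and K. H. Johansson, Reaching a quantum consensus, arXiv:1403.6387.
\bibitem{Diehl} S. Diehl \emph{et al.}, Nat. Phys. \textbf{4}, 878 (2008).
\bibitem{Caspar} S. Caspar, F. Hebenstreit, D. Mesterh\'azy, and U.-J. Wiese, Dynamics of dissipative Bose-Einstein condensation, arXiv:1511.08733.
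\bibitem{Wang} H.-R. Wang \emph{et al.}, Embedding quantum many-body scars into decoherence-free subspaces, arXiv:2304.08515.
\bibitem{Goerg} F. G\"org \emph{et al.}, Nat. Phys. \textbf{15}, 1161 (2019).
\bibitem{Lienhard} V. Lienhard \emph{et al.}, Phys. Rev. X \textbf{10}, 021031 (2020).
\bibitem{Wootters} W. K. Wootters, Phys. Rev. Lett. \textbf{80}, 2245 (1998).
\bibitem{Dong} H. Dong \emph{et al.}, Sci. Adv. \textbf{9}, eadj3822 (2023).
\bibitem{Ding} Z. Ding, R. Verresen, and Z. Z. Yan, Exact quantum scars from kinetic frustration for cross-platform realizations, arXiv:2603.11191.
\bibitem{Albert} V. V. Albert and L. Jiang, Phys. Rev. A \textbf{89}, 022118 (2014).
\bibitem{Kessler} E. M. Kessler, Generalized Schrieffer-Wolff formalism for dissipative systems, arXiv:1205.5440.
\bibitem{Azouit} R. Azouit, A. Sarlette, and P. Rouchon, Adiabatic elimination for open quantum systems with effective Lindblad master equations, arXiv:1603.04630.
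\bibitem{BN} B. Baumgartner and H. Narnhofer, J. Phys. A \textbf{41}, 395303 (2008).
\bibitem{Kraus} B. Kraus \emph{et al.}, Phys. Rev. A \textbf{78}, 042307 (2008).
\end{thebibliography}

\onecolumngrid
\section*{End Matter}
\twocolumngrid

\textit{Appendix A: General conditions for macroscopic synchronization.}---Consider Eq.~\eqref{eq:network} with finite-dimensional motifs and Hermitian links drawn from a fixed finite list. Each jump operator $L_\mu$ acts on one motif. We impose three conditions.

(A) Every motif has orthonormal eigenstates $\ket{\psi_\pm}$ that are annihilated by its jumps and have the same splitting $E_+-E_-=\Omega\neq0$. Their span $\K$, with projector $\Pi_\nu$, attracts all states of the isolated motif.

Set $A^0=\ket{\psi_+}\!\bra{\psi_-}$ and $F^0=\ket{\psi_+}\!\bra{\psi_+}$, and let $\G_0$ be the Heisenberg generator at $g=0$. Under (A), the limits
\begin{equation}
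A_\nu=\lim_{t\to\infty}e^{t(\G_0-\ii\Omega)}A^0_\nu,\quad F_\nu=\lim_{t\to\infty}e^{t\G_0}F_\nu^0
\label{eq:AF}
\end{equation}
exist (see the SM and Ref.~\cite{Albert}). Thus $a_\nu=2\Tr[A_\nu\varrho(0)]$, and $\langle F_\nu\rangle$ is the probability that the isolated motif ends in $\ket{\psi_+}$.

(B) Every $V_e$ annihilates $\Sym^2\K$. Let $\ket s$ be the singlet of the two cages and $\ket\chi=V_e\ket s$. There is a nonempty set $\pi(e)$ of endpoints of $e$ such that, in $\ket\chi$, the motifs in $\pi(e)$ lie in $\K^\perp$ and any other endpoint lies in $\K$. Different edges have different sets $\pi(e)$.

For the two uncoupled motifs of an edge, let $E_s$ be the energy of $\ket s$ and $\Heff=H_\nu+H_{\nu'}-\frac\ii2\sum_\mu L_\mu^\dagger L_\mu$. Put $\ket\phi=(\Heff-E_s)^{-1}\ket\chi$, with the inverse taken on $(\K\otimes\K)^\perp$.

(C) Every edge satisfies
\begin{equation}
\Gamma_e=\sum_\mu\bra\phi L_\mu^\dagger(1-F_\nu-F_{\nu'})L_\mu\ket\phi>0.
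\label{eq:Gamma}
\end{equation}
In words, a singlet contains one $\psi_+$, and its decay products contain fewer on average.

\emph{Theorem.} Assume (A)--(C). There are $g_0>0$ and $C$, depending only on the list, $z$ and $w$, such that the following holds for $0<g\leq g_0$, every connected graph of degree at most $z$, and every $\varrho(0)$.

(a) There is a state $\varrho_\infty$ on $\Sym^M\K$ with $\|\varrho(t)-e^{-\ii Ht}\varrho_\infty e^{\ii Ht}\|_1\to0$.

(b) The amplitude $a=2\Tr[A_\nu^0\varrho_\infty]$ obeys $|a-\bar a|\leq Cg$.

(c) With the disorder of the main text, the average of
\begin{equation}
\big|2\langle A^0_\nu(t)\rangle-\bar ae^{\ii\Omega't}\big|^2+\langle1-\Pi_\nu(t)\rangle
\label{eq:c}
\end{equation}
over $\nu$ and $t\in[0,T]$ is bounded by the right-hand side of Eq.~\eqref{eq:disorder}.

The proof dresses $\sum_\nu A_\nu$ and $\sum_\nu F_\nu$ to second order in $g$, in the spirit of adiabatic elimination~\cite{Kessler,Azouit}. The additional step is to show that every local remainder annihilates the symmetric subspace. The dressed $F$ then acts as a Lyapunov operator that bounds the integral of these remainders over all times.

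\textit{Appendix B: Failure of two-spin links.}---Take two motifs of order $n\geq2$. Let $V$ be a Hermitian sum of arbitrary single-motif terms and of products of two single-spin operators. We show that if $V$ preserves $\Sym^2\K$, then it preserves all of $\K\otimes\K$. If the jumps annihilate the cages, the singlet then never decays, and $\Sym^2\K$ is not attractive.

Call $u\in\K$ generic if it overlaps both $\ket c$ and $\ket W$. For such $u$, the vectors $\sigma_\alpha^+u$ are linearly independent. Indeed, $\sum_\alpha v_\alpha\sigma_\alpha^+u=0$ means $v_\alpha u_\beta+v_\beta u_\alpha=0$ for all $\alpha\neq\beta$. This forces $v_\alpha=0$ outside the support of $u$. On the support, which has at least three sites, any two of the ratios $v_\alpha/u_\alpha$ sum to zero, so they all vanish.

By assumption, $V(u\otimes u)\in\K\otimes\K$. Write $\Pi^\perp=1-\Pi$. Since $\Pi\sigma^\pm_\alpha\Pi=0$ and $\Pi m_\alpha\Pi\in\Span\{\Pi,m_c\Pi\}$, there are linear maps $T_0,T_1$ on $\K$ with
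\begin{equation}
(\Pi\otimes\Pi^\perp)V(u\otimes v)=u\otimes T_0v+m_cu\otimes T_1v.
\end{equation}
For generic $u$, the vectors $u$ and $m_cu$ are independent. Setting $v=u$ gives $T_0=T_1=0$. The block $\Pi^\perp\otimes\Pi$ vanishes in the same way.

Only inter-motif terms contribute to the block $\Pi^\perp\otimes\Pi^\perp$. Split them into parts $V_{qq'}$, where $q,q'\in\{+,-,0\}$ stand for factors $\sigma^+$, $\sigma^-$ and $m$. These parts lead to different magnon numbers, so each contribution vanishes separately on $u\otimes u$.

For $q=+$ the contribution has the form $\sum_\alpha\sigma_\alpha^+u\otimes T_\alpha v$, and linear independence gives $T_\alpha=0$. For $q=q'=+$, a second use of independence shows that all coefficients of $V_{++}$ are zero, and hence $V_{--}=V_{++}^\dagger=0$. For $q=0$ we have $\Pi^\perp m_\alpha u=\braket{W|u}\Pi^\perp m_\alpha\ket W$. The contribution is then $\braket{W|u}Tv$ with $T$ linear, and again $T=0$. Exchanging the motifs covers the remaining cases.

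\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}
\textbf{\large Supplementary Material to\\ `Macroscopic Synchronization of Aharonov-Bohm Motifs via Interfering Links'}
\end{center}

\section{Invariant subspaces of the Liouvillian}

We work with the Heisenberg generator
\begin{equation}
\G X=\ii(\Heff^\dagger X-X\Heff)+\sum_\mu L_\mu^\dagger XL_\mu,\qquad \Heff=H-\frac\ii2\sum_\mu L_\mu^\dagger L_\mu.
\label{s:G}
\end{equation}
A subspace is \emph{invariant} if $\Heff$ and all $L_\mu$ preserve it. A state supported there stays there. A subspace is \emph{dark} if $H$ preserves it and all $L_\mu$ annihilate it. We need two standard facts~\cite{BN,Kraus}, whose short proofs we include.

\emph{Lemma 1.} If $X\geq0$ and $\G X=0$, then $\ker X$ is invariant.

\emph{Proof.} For $X\xi=0$ we have $0=\langle\xi,(\G X)\xi\rangle=\sum_\mu\langle L_\mu\xi,XL_\mu\xi\rangle$. Hence $XL_\mu\xi=0$, and then $0=(\G X)\xi=-\ii X\Heff\xi$. \hfill$\square$

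\emph{Lemma 2.} A dark subspace with projector $P$ attracts all states if and only if its orthogonal complement contains no nonzero invariant subspace. In that case $\|\varrho(t)-e^{-\ii Ht}\varrho_\infty e^{\ii Ht}\|_1\to0$ for a state $\varrho_\infty$ on the dark subspace.

\emph{Proof.} Since $\G P=\sum_\mu L_\mu^\dagger PL_\mu\geq0$, the operator $e^{t\G}(1-P)$ decreases to a limit $X$ with $0\leq X\leq1-P$ and $\G X=0$. If $X\neq0$, Lemma 1 applied to $\|X\|-X$ gives a nonzero invariant subspace in the complement. Conversely, such a subspace traps states. For the last claim, $e^{\ii Ht}P\varrho(t)Pe^{-\ii Ht}$ has the positive derivative $\sum_\mu e^{\ii Ht}PL_\mu\varrho L_\mu^\dagger Pe^{-\ii Ht}$ and therefore converges. Moreover, $\varrho-P\varrho P\to0$ when $\langle P\rangle\to1$. \hfill$\square$

We will also use the following elementary bounds, valid for any projector $P$ and any state:
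\begin{align}
PXP=0&\quad\Longrightarrow\quad|\langle X\rangle|\leq2\|X\|\langle1-P\rangle^{1/2},\label{s:sqrt}\\
PX=XP=0&\quad\Longrightarrow\quad|\langle X\rangle|\leq\|X\|\langle1-P\rangle.\label{s:lin}
\end{align}
The first follows from $X=(1-P)X+PX(1-P)$ and the Cauchy--Schwarz inequality, and the second from $X=(1-P)X(1-P)$.

Finally, we record the constraint imposed by the outer spins:
\begin{equation}
(\sigma_i^--\sigma_{i+1}^-)\xi=0\ \text{ for all }i\quad\Longrightarrow\quad\text{the inner spins of $\xi$ are supported in }\Span\{\ket0,\ket W\}.
\label{s:block}
\end{equation}
Indeed, $\eta=\sigma_i^-\xi$ does not depend on $i$, so $\sigma_i^-\eta=(\sigma_i^-)^2\xi=0$ for every $i$. Thus $\xi$ has at most one inner magnon, with equal amplitudes on all inner sites. The state $\ket{cW}$ satisfies this constraint, as noted in Ref.~\cite{WP}. It nevertheless decays, because $H_n\ket{cW}$ contains $\sqrt n\,g_{\rm inn}\ket{WW}$, where $\ket{WW}=W^+\ket W\neq0$ has two inner magnons.

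\section{Amplitude ceiling of the flip-flop network}

Consider identical motifs with the jumps \eqref{eq:jumps}, $\gamma^->0$ and $\kappa>0$, and without the pump. The links are $\tilde g(T_{\nu\to\nu'}+T_{\nu'\to\nu})$, where $\tilde g\neq0$ and $T_{\nu\to\nu'}=\sum_\alpha\sigma^+_{\alpha\nu'}\sigma^-_{\alpha\nu}$. In finite dimension, the span $\Sub$ of the supports of all stationary states is invariant and attracts every state~\cite{BN}. The total magnon number decreases at the rate $\gamma^-$ times the outer occupation, so all outer spins are empty on $\Sub$.

Since every $N_\nu$ preserves $\Sub$, this subspace splits into sectors of fixed $(N_1,\dots,N_M)$. The operator $\sum_\nu H_\nu$ and the operators $T_{\nu\to\nu'}$ change these numbers in different ways, so each of them preserves $\Sub$ separately. In particular, $\sum_\nu H_\nu$ cannot excite an outer spin, and Eq.~\eqref{s:block} applies on every motif. A component $\ket{cW}$ would generate $\ket{WW}$ and is excluded. Hence each motif is either empty or in its cage.

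A hop onto an empty motif moves a cage state without changing it. A hop onto an occupied motif must give zero on $\Sub$. Now $T_{\nu\to\nu'}$ annihilates $\ket{c,c}$, maps $\ket{W,W}$ to $\ket{0,WW}$, and maps both $\ket{c,W}$ and $\ket{W,c}$ to $\ket{0,cW}$. Two adjacent magnons therefore lie in $\Span\{\ket{c,c},\ket s\}$. Evolution under $\sum_\nu H_\nu$ for a time $\pi/\Omega$ exchanges $\ket c$ and $\ket W$ up to a phase, so they also lie in $\Span\{\ket{W,W},\ket s\}$. They thus form a singlet.

On a connected graph, hops onto empty motifs connect all configurations with the same number of magnons. With three or more magnons we could occupy three consecutive vertices, and the middle cage would form a singlet with both neighbors. This is impossible. Therefore $\Sub$ contains at most two magnons, and two magnons form a singlet wherever they are.

In both nonempty sectors the positions evolve independently of the cage state. They follow a connected hopping Hamiltonian, with Hermitian jumps $N_\nu$ that distinguish all configurations. An undamped eigenoperator $X$ of this dynamics satisfies $0=\Real\Tr(X^\dagger\G X)=-\frac\kappa2\sum_\nu\|[N_\nu,X]\|_2^2$, so it is diagonal. Its commutator with the hopping is then off-diagonal and must vanish, which gives $X\propto1$. The positions therefore become uniformly distributed. If $p_1$ and $p_2$ are the final weights of the two sectors, then at long times
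\begin{equation}
\langle\sigma^z_{c\nu}(t)\rangle=-1+\frac{p_1[1-\Real(a'e^{\ii\Omega t})]+2p_2}{M},\qquad|a'|\leq1.
\end{equation}
The motifs synchronize with amplitude $p_1|a'|/M\leq1/M$. The occupation of $\ket W$ is likewise common to all motifs and at most $(p_1+p_2)/M$.

\section{Proof of the synchronization theorem}

Throughout, $C$ denotes constants that depend only on the list of motifs and links, on $z$, and on $w$. We take $g\leq1$ and write $\G=\G_0+g\G_1$ with $\G_1=\ii\sum_ew_e[V_e,\,\cdot\,]$.

\subsubsection{Local operators}

For a cluster $\Lambda$ of at most four motifs, let $\Pi_\Lambda=\prod_{\nu\in\Lambda}\Pi_\nu$ and let $P_\Lambda$ project onto $\Sym^{|\Lambda|}\K$. We call $\Pi_\Lambda X\Pi_\Lambda$ the \emph{compression} of an operator $X$ on $\Lambda$. Define
\begin{equation}
\Null_\Lambda=\{X\text{ on }\Lambda:\ P_\Lambda X=XP_\Lambda=0\},\qquad Q_e=1-P_e,\qquad D(t)=\sum_e\langle Q_e(t)\rangle.
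\end{equation}
Each $\Null_\Lambda$ is an algebra, and $\Null_\Lambda\subset\Null_{\Lambda'}$ for $\Lambda\subset\Lambda'$. Both $V_e$ and $Q_e$ belong to $\Null_e$. Because all cages have the same splitting, $P_\Lambda$ commutes with $\sum_\nu H_\nu$. Together with $L_\mu P_\Lambda=0$ for jumps in $\Lambda$, this shows that $\G_0$ preserves $\Null_\Lambda$. Similarly, the compression of $\G_0X$ is $\ii[\sum_\nu H_\nu,\Pi_\Lambda X\Pi_\Lambda]$.

If a connected set of edges $f$ covers $\Lambda$, the common kernel of the $Q_f$ is the range of $P_\Lambda$. There are finitely many types of clusters, so
\begin{equation}
1-P_\Lambda\leq C\sum_fQ_f.
\label{s:cluster}
\end{equation}

By (A), $e^{t\G_0}(1-\Pi_\nu)$ tends to zero, and in finite dimension it does so exponentially. Since $1-\Pi_\Lambda\leq\sum_{\nu\in\Lambda}(1-\Pi_\nu)$, Eq.~\eqref{s:sqrt} shows that $e^{t\G_0}X$ decays exponentially whenever $X$ has zero compression. For such $X$ and real $\omega$ we can thus define
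\begin{equation}
\R_\omega X=\int_0^\infty e^{t(\G_0-\ii\omega)}X\,dt,\qquad(\G_0-\ii\omega)\R_\omega X=-X,\qquad\|\R_\omega X\|\leq C\|X\|.
\end{equation}
If in addition $X\in\Null_\Lambda$, then $\R_\omega X\in\Null_\Lambda$.

We treat the cases $(O^0,\omega)=(A^0,\Omega)$ and $(F^0,0)$ together. On one motif, $(\G_0-\ii\omega)O^0=\sum_\mu L_\mu^\dagger O^0L_\mu\in\Null_{\{\nu\}}$. The limits \eqref{eq:AF} therefore exist and equal $O_\nu=O^0_\nu+\R_\omega\sum_\mu L_\mu^\dagger O_\nu^0L_\mu$. They satisfy
\begin{equation}
\G_0O_\nu=\ii\omega O_\nu,\qquad O_\nu-O_\nu^0\in\Null_{\{\nu\}},\qquad0\leq F_\nu\leq1.
\end{equation}
In particular, $O_\nu$ commutes with $\Pi_\nu$, and $O_\nu+O_{\nu'}$ commutes with $P_e$.

The effective Hamiltonian of a motif also commutes with $\Pi_\nu$. Its eigenvalues on $\K^\perp$ have strictly negative imaginary parts, because an eigenvector with a real eigenvalue would be dark, contrary to (A). This justifies the definition of $\ket\phi$ in Appendix~A.

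\subsubsection{First order}

The operator $Y_e=\ii[V_e,O_\nu+O_{\nu'}]$ lies in $\Null_e$. Its compression vanishes because that of $V_e$ does. We set
\begin{equation}
O_e^{(1)}=\R_\omega Y_e\in\Null_e.
\end{equation}
Let $B=\Heff-E_s$ for the two uncoupled motifs. Since $L_\mu\ket s=0$ and $B\ket s=0$, Eq.~\eqref{s:G} gives
\begin{equation}
(e^{t\G_0}Y_e)\ket s=e^{\ii B^\dagger t}Y_e\ket s,\qquad Y_e\ket s=\ii(o-O_\nu-O_{\nu'})\ket\chi.
\label{s:first}
\end{equation}
Here $o$ is the eigenvalue of $O_\nu+O_{\nu'}$ on $\ket s$, namely $o=0$ for $A$ and $o=1$ for $F$. All operators acting on $\ket\chi$ in Eq.~\eqref{s:first} commute with $\Pi_\nu$ and $\Pi_{\nu'}$. Consequently, in $O_e^{(1)}\ket s$ exactly the motifs in $\pi(e)$ lie outside their cages. The same argument applies to $O_e^{(1)\dagger}\ket s$.

\subsubsection{Second order}

For edges $e,e'$ that coincide or share a vertex, let $Z_{e'e}=\ii[V_{e'},O_e^{(1)}]\in\Null_{e\cup e'}$.

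Suppose first that $e\neq e'$. Acting on cage states, $V_{e'}$ takes exactly the motifs in $\pi(e')$ out of their cages, while $O^{(1)}_e$ and its adjoint take out those in $\pi(e)$. By (B) the resulting vectors are orthogonal. Thus $Z_{e'e}$ has zero compression, and we set $O^{(2)}_{e'e}=\R_\omega Z_{e'e}$.

For $e=e'$, the compression of $Z_{ee}\in\Null_e$ is $r\ket s\!\bra s$ for some number $r$, and that of $Q_e$ is $\ket s\!\bra s$. Moreover, $\G_0Q_e$ has zero compression because $\ket s$ is an energy eigenstate. In the case $O=A$ we can therefore define
\begin{equation}
A^{(2)}_{ee}=\frac r{\ii\Omega}Q_e+\R_\Omega\Big(Z_{ee}-rQ_e+\frac r{\ii\Omega}\G_0Q_e\Big),
\end{equation}
which satisfies $(\G_0-\ii\Omega)A^{(2)}_{ee}=-Z_{ee}$.

In the case $O=F$ the term $r$ cannot be removed, and we compute it. Put $X=1-F_\nu-F_{\nu'}$. Integrating Eq.~\eqref{s:first} gives $F^{(1)}_e\ket s=-(B^\dagger)^{-1}X\ket\chi$. Since $F_e^{(1)}$ is Hermitian and $\ket\chi=B\ket\phi$,
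\begin{equation}
r=\ii\big(\bra\chi F_e^{(1)}\ket s-\bra sF_e^{(1)}\ket\chi\big)=\ii\bra\phi(B^\dagger X-XB)\ket\phi=-\sum_\mu\bra\phi L_\mu^\dagger XL_\mu\ket\phi=-\Gamma_e.
\end{equation}
The third equality uses $\G_0X=0$. We set $F^{(2)}_{ee}=\R_0(Z_{ee}+\Gamma_eQ_e)$.

\subsubsection{Lyapunov bound and final amplitude}

Define the dressed operators
\begin{equation}
\tilde O=\sum_\nu O_\nu+g\sum_ew_eO_e^{(1)}+g^2O^{(2)},\qquad O^{(2)}=\sum_{e',e}w_{e'}w_eO^{(2)}_{e'e}.
\end{equation}
The operator $\tilde F$ is Hermitian, and $\|\tilde O-\sum_\nu O_\nu\|\leq CgM$. The construction yields the exact identities
\begin{equation}
\G\tilde F=-g^2\sum_ew_e^2\Gamma_eQ_e+g^3\G_1F^{(2)},\qquad(\G-\ii\Omega)\tilde A=g^3\G_1A^{(2)}.
\label{s:identities}
\end{equation}
Each remainder $\G_1O^{(2)}$ is a sum over connected triples of edges. Every term has norm at most $C$ and lies in $\Null_\Lambda$, where $\Lambda$ is the union of the three edges. A given edge belongs to at most $C$ triples. Equations~\eqref{s:lin} and \eqref{s:cluster} therefore give
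\begin{equation}
|\langle\G_1O^{(2)}\rangle|\leq C_1D,
\label{s:rem}
\end{equation}
with $C_1$ independent of $M$ and of the state.

Let $\Gamma$ be $w^2$ times the smallest $\Gamma_e$ in the list, and let $g_0=\min\{1,\Gamma/(2C_1)\}$. For $g\leq g_0$ we obtain $\frac d{dt}\langle\tilde F\rangle\leq-\frac12\Gamma g^2D$. Since $\|\tilde F\|\leq CM$, it follows that
\begin{equation}
\int_0^\infty D(t)\,dt\leq\frac{CM}{g^2}.
\label{s:budget}
\end{equation}

The subspace $\Sym^M\K$ is dark. Its projector $P$ satisfies $1-P\leq C'\sum_eQ_e$ for some graph-dependent $C'$, because the graph is connected. Hence $\langle1-P\rangle$ is integrable in time. It is also nonincreasing, so it tends to zero. Lemma 2 now proves (a).

By Eqs.~\eqref{s:identities}--\eqref{s:budget}, the total variation of $e^{-\ii\Omega t}\langle\tilde A(t)\rangle$ on $[0,\infty)$ is at most $g^3C_1\int_0^\infty D\,dt\leq CgM$. Its initial value differs from $M\bar a/2$ by at most $CgM$. Its limit is $Ma/2$, since $\tilde A-\sum_\nu A_\nu^0$ annihilates $\Sym^M\K$. Dividing by $M$ proves (b).

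\section{Finite times and disorder}

We now prove (c). The generator is $\G_\varepsilon=\G+\ii\varepsilon[U,\,\cdot\,]$ with $U=\sum_\nu U_\nu$. We keep the operators $\tilde O$ of the clean system and add one more correction.

Let $u_\nu=\Pi_\nu U_\nu\Pi_\nu$. On $\K$, the operator $\ii[u_\nu,F^0]$ is off-diagonal in the basis $\ket{\psi_\pm}$, while $\ii[u_\nu,A^0]-\ii\delta_\nu A^0$ is diagonal. Since $\Omega\neq0$, there are operators $S_\nu$ on $\K$ with $\|S_\nu\|\leq C$ and
\begin{equation}
\ii[H_\nu,S_\nu]-\ii\omega S_\nu+\ii[u_\nu,O^0_\nu]=\ii d_\nu O_\nu^0.
\end{equation}
Here $d_\nu=\delta_\nu$ for $O=A$. For $O=F$ we have $d_\nu=0$ and can choose $S_\nu$ Hermitian. With $S=\sum_\nu S_\nu$ and $O'=\tilde O+\varepsilon S$, we find
\begin{align}
(\G_\varepsilon-\ii\omega)O'&=(\G-\ii\omega)\tilde O+\ii\varepsilon\sum_\nu d_\nu O_\nu^0+\varepsilon E+\ii\varepsilon^2[U,S],\label{s:dis}\\
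E&=\sum_\nu\big\{(\G_0-\ii\omega)S_\nu+\ii[U_\nu,O_\nu]-\ii d_\nu O_\nu^0\big\}+g\G_1S+\ii\Big[U,\tilde O-\sum_\nu O_\nu\Big].
\end{align}
Each term in braces has zero compression. Each remaining local term of $E$ is a commutator with an element of some $\Null_\Lambda$. Thus $E$ is a sum of at most $CM$ bounded local terms $X$ with $P_\Lambda XP_\Lambda=0$. Note also that $1-\Pi_\nu\leq Q_e$ for any edge at $\nu$. Equations~\eqref{s:sqrt} and \eqref{s:cluster} and the Cauchy--Schwarz inequality then give $|\langle E\rangle|\leq C\sqrt{MD}$. In addition, $\|[U,S]\|\leq CM$.

For $O=F$, Eq.~\eqref{s:dis} implies
\begin{equation}
\frac d{dt}\langle F'\rangle\leq-\tfrac12\Gamma g^2D+C\varepsilon\sqrt{MD}+C\varepsilon^2M\leq-\tfrac14\Gamma g^2D+\frac{C\varepsilon^2M}{g^2}.
\label{s:Fdis}
\end{equation}
Put $x=\varepsilon^2T/g^2$. The quantity \eqref{eq:c} is at most $5$, and $\lambda\leq2z$. The claim is therefore trivial, for large enough $C$, unless $T\geq g^{-2}$ and $x\leq\lambda$. We assume both, which also gives $\varepsilon^2\leq x\leq2z$. Integrating Eq.~\eqref{s:Fdis} yields
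\begin{equation}
\int_0^TD\,dt\leq\frac{CM(1+x)}{g^2}\leq\frac{CM}{g^2}.
\label{s:budget2}
\end{equation}

Next let $y_\nu=2\langle A^0_\nu\rangle$, let $y$ be their mean, and let $b=2\langle A'\rangle/M$. Since $P_e(A^0_\nu-A^0_{\nu'})P_e=0$, Eq.~\eqref{s:sqrt} gives $|y_\nu-y_{\nu'}|^2\leq C\langle Q_e\rangle$. The variational characterization of $\lambda$, and Eq.~\eqref{s:lin} applied to the terms of $\tilde A-\sum_\nu A_\nu^0$, lead to
\begin{equation}
\sum_\nu|y_\nu-y|^2\leq\frac{CD}\lambda,\qquad|b-y|\leq C\Big(\frac DM+\varepsilon\Big).
\label{s:poincare}
\end{equation}
We insert $\sum_\nu\delta_\nu y_\nu=y\sum_\nu\delta_\nu+\sum_\nu\delta_\nu(y_\nu-y)$ into Eq.~\eqref{s:dis} for $O=A$. Using $|\delta_\nu|\leq2$, $D/M\leq z/2$ and $\lambda\leq2z$, we obtain
\begin{equation}
|\dot b-\ii\Omega'b|\leq C\left(\frac{g^3D}M+\varepsilon\sqrt{\frac D{M\lambda}}+\varepsilon^2\right).
\end{equation}
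Initially $|b(0)-\bar a|\leq C(g+\varepsilon)$. Integration with Eq.~\eqref{s:budget2} and the Cauchy--Schwarz inequality gives
\begin{equation}
|b(t)-\bar ae^{\ii\Omega't}|\leq C\big(g+\sqrt{x/\lambda}\big),\qquad0\leq t\leq T.
\end{equation}
Together with Eq.~\eqref{s:poincare} and $\sum_\nu\langle1-\Pi_\nu\rangle\leq2D$, this bounds the average of \eqref{eq:c} over $\nu$ by $C[g^2+x/\lambda+D/(M\lambda)]$. Averaging over time with Eq.~\eqref{s:budget2} proves (c).

Equation~\eqref{eq:disorder} follows from (c) and Eq.~\eqref{s:sqrt}, because $\sigma_c^z+A^0+A^{0\dagger}$ has zero compression.

\section{Synchronization conditions for the spin motifs}

For a nonzero invariant subspace $\Sub$, let $k$ be the smallest integer such that $\Sub$ contains a nonzero vector with at most $k$ magnons. Let $\Sub_{\rm low}$ be the subspace of all such vectors in $\Sub$. By minimality, the loss operators annihilate $\Sub_{\rm low}$. Since $\Heff$ conserves the total magnon number, it preserves $\Sub_{\rm low}$.

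\subsubsection{Motifs of order $n\geq2$}

\emph{Condition (A).} The cage is dark. Suppose that $\K^\perp$ contains a nonzero invariant subspace $\Sub$, and take a nonzero $\xi\in\Sub_{\rm low}$. Its outer spins are empty, and
\begin{equation}
0=\sigma^-_{i,i+1}\Heff\xi=g_{\rm out}(\sigma_i^--\sigma_{i+1}^-)\xi.
\end{equation}
By Eq.~\eqref{s:block}, $\Sub_{\rm low}\subset\Span\{\ket0,\ket c,\ket W,\ket{cW}\}$. The operator $\Heff$ preserves the span of the first three vectors, whereas
\begin{equation}
\Heff\ket{cW}=\beta\ket{cW}+\big(\sqrt n\,g_{\rm inn}+\ii\gamma_p/4\big)\ket{WW}
\label{s:cW}
\end{equation}
for some number $\beta$. Hence $\xi$ has no $\ket{cW}$ component. As $\xi\perp\K$, it is proportional to $\ket0$. But then $L_p\xi\propto\ket{\psi_-}$ lies in $\Sub$, a contradiction. Lemma 2 proves (A).

\emph{Condition (B).} Equation~\eqref{eq:action} gives $\ket\chi=\sqrt2(\ket{0,cW}-\ket{cW,0})$ up to a phase. Thus $\pi(e)$ consists of both endpoints of $e$, and (B) holds on every simple graph.

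\emph{Condition (C).} The states of a motif that have at most one magnon and are orthogonal to $\ket{\psi_+}$ form an invariant subspace $\mathcal T$. Therefore $F$ vanishes on $\mathcal T$. Also $[F,N]=0$, because each jump changes $N$ by a fixed amount.

The vacuum is an eigenvector of $\Heff$, so $\ket\phi=\sqrt2(\ket0\otimes\eta-\eta\otimes\ket0)$. Here $\eta$ is a two-magnon vector with $(\Heff-\beta')\eta=\ket{cW}$ for some number $\beta'$. The two terms of $\ket\phi$ have different magnon numbers after any jump and contribute separately to Eq.~\eqref{eq:Gamma}. In each term the initially empty motif stays in $\mathcal T$, so every contribution is nonnegative by $F\leq1$. Keeping only the pump on the empty motif gives
\begin{equation}
\Gamma_e\geq4\gamma_p\langle\eta,(1-F)\eta\rangle.
\end{equation}
Suppose that the right-hand side vanishes. Then $\eta$ lies in $\ker(1-F)$, which is invariant by Lemma 1. This kernel contains $\ket{cW}$ and, by Eq.~\eqref{s:cW}, also $\ket{WW}$. It therefore contains
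\begin{equation}
\sigma^-_{1,2}\Heff\ket{WW}=\frac{2g_{\rm out}}n(\sigma_2^+-\sigma_1^+)\ket0.
\end{equation}
This nonzero vector belongs to $\mathcal T$, where $F=0$. The contradiction proves (C). The theorem now gives statement (ii) and Eq.~\eqref{eq:disorder}.

The same verification applies to motifs with different orders and rates but equal $\sqrt n\,g_{\rm inn}$. One replaces the sum in Eq.~\eqref{eq:link} by $W_\nu^+W^-_{\nu'}$, which preserves Eq.~\eqref{eq:action}, and uses a separate vector $\eta$ for each endpoint.

\emph{Arbitrary link strength.} For $\kappa>0$, every invariant subspace of the network splits into sectors of fixed $(N_1,\dots,N_M)$. The uncoupled effective Hamiltonian conserves these numbers, and every term of every link changes them. The two parts thus preserve the subspace separately, so the invariant subspaces are the same for all $g>0$. For small $g$, none of the nonzero ones is orthogonal to $\Sym^M\K$, by part (a) of the theorem. Lemma 2 then proves statement (i) for all $g>0$.

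\subsubsection{Motif of order $n=1$}

The jumps \eqref{eq:dimer} map both $\ket0$ and $\ket{cW}$ to $\ket{\psi_-}$. Hence (A) holds and $F=F^0$. The link $V_e=\sigma^+_{c\nu}\sigma^-_{c\nu'}-\sigma^+_{1\nu}\sigma^-_{1\nu'}+\mathrm{h.c.}$ annihilates $\ket{c,c}$ and $\ket{W,W}$ and obeys Eq.~\eqref{eq:action}, which gives (B). The vector $\ket\phi$ is a nonzero combination of $\ket{0,cW}$ and $\ket{cW,0}$, and no jump produces $\ket{\psi_+}$ from it. Thus $\Gamma_e=\sum_\mu\|L_\mu\phi\|^2>0$. The extension to all $g$ for $\kappa>0$ is unchanged.

\subsubsection{Three-spin motif with single-spin loss}

For the motif \eqref{eq:trimer}, Eq.~\eqref{s:block} gives $\Sub_{\rm low}\subset\Span\{\ket0,\ket W\}=\K$ for every nonzero invariant $\Sub$. Lemma 2 then proves (A).

Let $\ket{\bar W}=(\sigma_1^+-\sigma_2^+)\ket0/\sqrt2$. The link \eqref{eq:heis} can be written as
\begin{equation}
V_e=\tfrac12\big[(\sigma^-_{1\nu}+\sigma^-_{2\nu})(\sigma^+_{1\nu'}-\sigma^+_{2\nu'})+\mathrm{h.c.}\big]+(m_{1\nu}+m_{2\nu}-1)(m_{1\nu'}-m_{2\nu'}).
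\end{equation}
Using $(\sigma_1^\pm-\sigma_2^\pm)\ket W=0$ and $(m_1-m_2)\ket W=\ket{\bar W}$, we find
\begin{equation}
V_e\ket{0,0}=V_e\ket{W,W}=0,\qquad V_e\ket{W,0}=-V_e\ket{0,W}=\ket{0,\bar W}.
\end{equation}
Hence $\ket\chi=\sqrt2\ket{0,\bar W}$ and $\pi(e)=\{\nu'\}$. Every vertex of a rooted tree is the child of at most one edge, which proves (B).

Next, $\ket\phi=\ket0\otimes\eta$ with a nonzero $\eta\in\Span\{\ket{\bar W},\sigma_o^+\ket0\}$. If $\eta$ were proportional to $\ket{\bar W}$, then $\ket\chi=B\ket\phi$ would contain an outer magnon, which it does not. Thus $\sigma_o^-\eta\neq0$. The jump leads to $\ket{0,0}$, on which $F_\nu+F_{\nu'}$ vanishes, so $\Gamma_e=\gamma^-\|\sigma_o^-\eta\|^2>0$. This proves (C).

Finally, let $g>0$ be arbitrary and let $\Sub$ be a nonzero invariant subspace of the network. The links do not act on outer spins, so Eq.~\eqref{s:block} gives $\Sub_{\rm low}\subset\K^{\otimes M}$. For $\xi\in\Sub_{\rm low}$, the vectors $V_e\xi$ are orthogonal to each other and to $\K^{\otimes M}$. Since $\Heff\xi\in\K^{\otimes M}$, they all vanish, and therefore $\xi\in\Sym^M\K$. By Lemma 2, $\Sym^M\K$ attracts every state. The signal stated in the main text follows because $\sigma_i^x$ has the compression $(A^0+A^{0\dagger})/\sqrt2$.

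\end{document}
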